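# A short proof of the Kim–Zaitsev theorem on complete systems for CR maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Zaitsev proved that finitely nondegenerate CR maps from a CR manifold of finite type satisfy a complete differential system. We derive this from two lemmas on differential operators, working directly on the given abstract manifolds. We obtain the same jet order, and we need less differentiability.

## 1. The theorem

A CR manifold of class $C^\kappa$ is a $C^\kappa$ manifold $M$ with an involutive $C^{\kappa-1}$ subbundle $\mathcal V=T^{0,1}M\subset\mathbb CTM$ such that $\mathcal V\cap\overline{\mathcal V}=0$. Its CR dimension is $n=\operatorname{rank}\mathcal V$, and its CR codimension is $d=\dim M-2n$. It has *type at most $\nu$* if the brackets of length at most $\nu$ of sections of $\mathcal V$ and $\overline{\mathcal V}$ span $\mathbb CTM$. A map $f:M\to M'$ is *CR* if $df(\mathcal V)\subset\mathcal V'$.

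As in [KZ], let $D^{r,l}\subset J^r(M,M')$ be the open set of jets that are either not CR, or CR and nondegenerate of order at most $l$. These terms are recalled in §2.

**Theorem.** *Let $M,M'$ be abstract CR manifolds of class $C^\kappa$, where $M$ has CR codimension $d$ and type at most $\nu$. Fix $l\ge0$, put*
$$r=2(d+1)l,\qquad k=(\nu+1)(r+1),$$
*and assume $k\le\kappa\le\infty$. Then there is a section $\Phi:D^{r,l}\to J^{r+1}(M,M')$ of class $C^{\kappa-k}$ such that*
$$j_x^{r+1}f=\Phi(j_x^rf)$$
*for every $C^k$ CR map $f$ from an open subset of $M$ to $M'$, at every point $x$ where $f$ is nondegenerate of order at most $l$.*

The main theorem of Kim and Zaitsev [KZ, Theorem 2.1] is this statement for $\nu\ge2$ (so $d\ge1$), with $k$ replaced by
$$k'=4(d^2+d)\nu l+4(d^2-1)l+2d\nu-2d+1$$
and with $\Phi$ of class $C^{\kappa-k'-1}$. Since $k'\ge2\nu r+2\nu-1\ge k$, our statement contains theirs. It also contains their Theorems 1.1 and 1.8, on diffeomorphisms and embeddings; see the Appendix.

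### Previous work

Levi-nondegenerate hypersurfaces were treated by Cartan, Tanaka, and Chern and Moser [CM]. Complete systems for more general maps between embedded hypersurfaces are due to Han [H], Ebenfelt [E], and Ebenfelt and Lamel [EL]. In higher codimension, Zaitsev [Z] and Baouendi, Ebenfelt and Rothschild [BER] parametrized analytic or formal maps by their jets at a fixed point. Stationary discs give 2-jet determination with little smoothness for special Levi-nondegenerate submanifolds; see [BM]. For a survey, see [LM].

The only proof of the general theorem that I know is that of [KZ]. It approximates $M$ and $M'$ by families of embedded real-analytic manifolds, complexifies these, and iterates a reflection identity with error terms along Segre sets. It then inverts a Segre map by a singular implicit function theorem, estimates the singularity in canonical coordinates, and removes it by Laurent expansions with parameters. It relies on the theory of Segre maps in [BER].

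### What is new

The proof below needs no approximation, complexification of manifolds, normal form, singular inversion or error estimate. Call a product of $(0,1)$ fields, or a product of $(1,0)$ fields, a *block*. The proof rests on two facts.

1. Every differential operator on $M$ is a combination of products of $2d+3$ blocks, the last of which has type $(0,1)$.
2. A block of any length, applied to the $s$-jet of a nondegenerate CR map, gives a function of its $(s+l)$-jet.

The CR equations dispose of the last block. The other blocks cost $(2d+2)l=r$ derivatives.

The first fact (Lemma 1) is the new ingredient. Its model is the Heisenberg group, where $[L,\bar L]^s=\frac1{s!}(\operatorname{ad}L)^s(\bar L^s)$ needs only three blocks, whatever $s$ is. The second fact (Lemma 2) is an exact form of the reflection identity on abstract manifolds. As a by-product, $k$ is linear rather than quadratic in $d$.

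Several ideas are borrowed. Differentiating the characteristic forms follows [E]. Losing $l$ derivatives per reflection, and going out and back along a chain, come from the Segre set method [Z, BER], which Merker [Me] interpreted through flows. Lemma 1 uses the nilpotent model of Rothschild and Stein [RS] and a standard dimension count for algebraic groups [Bo, §2.2]. We prove what we need from these sources.

In §§2–5 everything is $C^\infty$. Derivatives are counted in §6.

## 2. Notation

We work in real coordinates $x$ on $M$ and $y$ on $M'$. In particular, the components $f_i$ of a map are real.

Fix a local frame $L_1,\dots,L_n$ of $\mathcal V$. A *word* $w$ is a product of the letters $L_j,\bar L_j$, and $|w|$ is its length. A *subword* is obtained by deleting letters. An *$L$-block* is a possibly empty word in the $L_j$ alone, and an *$\bar L$-block* is the conjugate of one.

Let $M'$ have CR dimension $n'$ and real dimension $N+n'$, and put $D_i=\partial/\partial y_i$. After permuting the coordinates, row reduction gives a frame of $\mathcal V'$ of the form
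$$K_j=D_{N+j}+\sum_{i\le N}a_{ij}D_i,\qquad 1\le j\le n'.$$
The $K_j$ commute, because their brackets lie in $\mathcal V'$ and involve only $D_1,\dots,D_N$.

The forms $\omega_i=dy_i-\sum_ja_{ij}\,dy_{N+j}$, $i\le N$, are a frame of the annihilator of $\mathcal V'$. Let $\theta$ be a real frame of the annihilator of $\mathcal V'\oplus\overline{\mathcal V'}$. Regard $\omega$, $\theta$ and $dy$ as columns. Then
$$\theta=A\omega,\qquad d\omega=\Gamma\wedge\omega,\qquad dy=E\omega+\bar E\bar\omega \tag{1}$$
for matrices $A,E$ of functions and a matrix $\Gamma$ of 1-forms. The second identity expresses involutivity. The third holds because $dy$ is real and $\omega,\bar\omega$ span all covectors.

A map $f$ is CR exactly when $f^*\omega(L_j)=0$ for all $j$. Its $r$-jet at $p$ is a *CR jet* if these functions and their derivatives of order less than $r$ vanish at $p$. For $r=0$ there is no condition. The CR jets form a closed set.

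For $L$-blocks $w$, define matrices $A_w$ by
$$A_\emptyset=A\circ f,\qquad A_{L_jw}=L_jA_w+A_w\,(f^*\Gamma)(L_j). \tag{2}$$
A CR map, or a CR $r$-jet, is *nondegenerate of order at most $l$* at $p$ if
$$\text{the rows of the matrices }A_w(p),\ |w|\le l,\ \text{ span }\mathbb C^N. \tag{N}$$
This is condition (2.1) of [KZ], written in a frame. The Appendix compares the formulations.

## 3. Few blocks suffice

Call a word *admissible* if it has the form $w_0w_1\cdots w_{2d+2}$, where $w_j$ is an $L$-block for even $j$ and an $\bar L$-block for odd $j$.

**Lemma 1.** *Let $p\in M$ and $s\ge0$. Near $p$, every differential operator of order at most $s$ is a linear combination, with smooth coefficients on the left, of admissible words of length at most $\nu s$.*

**Proof.** *Step 1: a nilpotent Lie algebra.* Let $\mathfrak f=\bigoplus_{i\ge1}\mathfrak f_i$ be the free complex Lie algebra on the $2n$ letters, graded by length. Its elements act as vector fields. Choose a splitting
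$$T=\mathbb CT_pM=T_1\oplus\dots\oplus T_\nu$$
such that $T_1\oplus\dots\oplus T_i$ is the space of values at $p$ of $\mathfrak f_1\oplus\dots\oplus\mathfrak f_i$. Put $T_i=0$ for $i>\nu$.

For $Y\in\mathfrak f_i$, let $e(Y)$ be the $T_i$-component of $Y(p)$. This defines a graded linear surjection
$$e:\mathfrak g=\mathfrak f/\mathfrak f_{>\nu}\longrightarrow T.$$
Its kernel $\mathfrak h$ is a subalgebra. Indeed, a homogeneous element is killed by $e$ exactly when it can be made to vanish at $p$ by adding shorter terms, and the bracket of two fields vanishing at $p$ vanishes at $p$.

Let $\mathfrak b_j\subset\mathfrak g$ be the subalgebra generated by $L_1,\dots,L_n$ for even $j$, and by $\bar L_1,\dots,\bar L_n$ for odd $j$. Then $\mathfrak b_0$ and $\mathfrak b_1$ generate $\mathfrak g$. Since $\dim T_1=2n$, the subspace $\mathfrak h+\mathfrak b_0+\mathfrak b_1$ has codimension at most $d$.

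*Step 2: a dimension count.* The Campbell–Hausdorff product makes the nilpotent algebra $\mathfrak g$ an algebraic group $G$. Let $H$ and $B_j$ be the subgroups corresponding to $\mathfrak h$ and $\mathfrak b_j$. Let $Z_j$ be the Zariski closure of $HB_0\cdots B_j$.

The $Z_j$ are irreducible and increasing, and $Z_1$ has codimension at most $d$. If $Z_j=Z_{j+1}$, then $Z_j$ is stable under right multiplication by both $B_0$ and $B_1$. These generate $G$, so $Z_j=G$. Thus the dimension grows at each step until $G$ is reached, and $Z_{d+1}=G$.

The product map $H\times B_0\times\dots\times B_{d+1}\to G$ is therefore dominant, so it is a submersion at some point $(h,g_0,\dots,g_{d+1})$. Varying $h$ on the right and each $g_j$ on the left, we get
$$\mathfrak g=\mathfrak h+\sum_{j=0}^{d+1}\operatorname{Ad}(g_0\cdots g_{j-1})\,\mathfrak b_j .$$
Hence there are elements
$$Y_a=\operatorname{Ad}(g_0\cdots g_{j(a)-1})X_a,\qquad X_a\in\mathfrak b_{j(a)},\qquad 1\le a\le m=\dim M,$$
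such that the vectors $v_a=e(Y_a)$ are a basis of $T$. Order them so that $j(1)\le\dots\le j(m)$.

*Step 3: telescoping.* Lift each $X_a$ and each $\log g_j$ to a Lie polynomial in letters of the corresponding kind. We now compute in the algebra of formal series of words, where $\operatorname{Ad}$ is conjugation. Conjugation by $\exp\xi$ equals $\exp(\operatorname{ad}\xi)$, so $Y_a$ lifts to a series $\sum_iY_{a,i}$ with $Y_{a,i}\in\mathfrak f_i$. In an ordered monomial the conjugations telescope:
$$Y_1^{\alpha_1}\cdots Y_m^{\alpha_m}
=(P_0g_0)(P_1g_1)\cdots(P_dg_d)\,P_{d+1}\,g_d^{-1}\cdots g_1^{-1}g_0^{-1}, \tag{3}$$
where $P_j$ is the ordered product of the $X_a^{\alpha_a}$ with $j(a)=j$.

Let $Q_{\alpha,i}$ be the part of (3) of length $i$, and let $t=|\alpha|$. The right side shows that $Q_{\alpha,i}$ is a combination of admissible words of length $i$. The left side shows that it is a sum of products of $t$ vector fields. So it is a differential operator of order at most $t$.

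Grade $\operatorname{Sym}^tT$ by giving $T_i$ weight $i$. All weights are then at most $\nu t$. We have $Y_{a,i}(p)=e(Y_{a,i})$ modulo lower weights. Hence the order-$t$ symbol of $Q_{\alpha,i}$ at $p$ equals the weight-$i$ part of $v^\alpha$, modulo lower weights.

The monomials $v^\alpha$ with $|\alpha|=t$ span $\operatorname{Sym}^tT$. By induction on the weight, so do the symbols of the $Q_{\alpha,i}$ with $|\alpha|=t$ and $i\le\nu t$. Choose a basis among these symbols. It remains a basis at all points near $p$. The lemma follows by induction on the order $t\le s$. ∎

## 4. Each block costs $l$ derivatives

Let $\Sigma\subset J^r(M,M')$ be the closure of the set of $r$-jets of local CR maps. Fix $\lambda\in\Sigma\cap D^{r,l}$. It is a CR jet, so it satisfies (N).

We shall choose a neighbourhood $\Omega\subset J^l(M,M')$ of the $l$-jet underlying $\lambda$, and consider only CR maps $f$ whose $l$-jets lie in $\Omega$. For $s\ge l$, a quantity is *a function of $j^sf$* if it equals $F(j^s_xf)$, where $F$ is smooth on the set of all $s$-jets over $\Omega$ and does not depend on $f$.

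**Lemma 2.** *One can choose $\Omega$ so that $w\,\partial^\alpha f$ is a function of $j^{|\alpha|+l}f$ for every block $w$ and every multi-index $\alpha$.*

**Proof.** *Step 1: holomorphic derivatives.* For an embedded target one would use the derivatives of the complex components of $f$. We use the following substitute.

The operators $D^\beta K^\gamma$, with $\beta\in\mathbb N^N$ and $\gamma\in\mathbb N^{n'}$, are a basis of the differential operators on $M'$. So for a differential operator $P$ on $M$, the chain rule gives a unique expansion
$$P(\varphi\circ f)=\sum_{\beta,\gamma}c_{\beta\gamma}(P)\,(D^\beta K^\gamma\varphi)\circ f, \tag{4}$$
valid for all functions $\varphi$ on $M'$. Put $c(P)=(c_{\beta0}(P))_\beta$. It is linear in $P$ over functions on $M$. If $P$ has order $s$, then $c(P)$ is a smooth expression in the $s$-jet of $f$. For a vector field $X$, the entries of $c(X)$ with $|\beta|=1$ form the column $f^*\omega(X)$.

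Since the $K_j$ commute, every derivative of $K_j\varphi$ is a combination of the $D^\beta K^\gamma\varphi$ with $\gamma\ne0$. So differentiating a term of (4) with $\gamma\ne0$ produces only terms with $\gamma\ne0$. This has two consequences:
$$c(PL_j)=0,\qquad c(XP)=Xc(P)+\sum_i(Xf_i)\,C_i(f)\,c(P). \tag{5}$$
The first holds because $f$ is CR, so that $L_j(\varphi\circ f)$ is a combination of the $(K_i\varphi)\circ f$. The second follows by applying $X$ to (4). Here the matrix $C_i(y)$ records the terms with $\gamma=0$ in the expansions of the operators $D_iD^\beta$.

Let $R_s$ be the ring of polynomials in the entries of the $c(\partial^\alpha)$, $|\alpha|\le s$, whose coefficients are smooth functions of $(x,f(x))$. Membership in such a ring is meant entrywise, and always by a formula independent of $f$.

By (5), $c(L_j\partial^\alpha)=c([L_j,\partial^\alpha])$, and this commutator has order at most $|\alpha|$. So (5) and the Leibniz rule give
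$$XR_s\subset R_{s+1}+\sum_i(Xf_i)R_s,\qquad
L_jR_s\subset R_s+\sum_i(L_jf_i)R_s. \tag{6}$$

*Step 2: reflection.* By (1),
$$Xf=E(f)\,f^*\omega(X)+\bar E(f)\,f^*\bar\omega(X), \tag{7}$$
and the first summand lies in $R_1$. For $X=\bar L_j$ the second summand vanishes. Thus $\bar L_jf\in R_1$, and (6) gives $\bar L_jR_s\subset R_{s+1}$. Conjugating (2), we find $\overline{A_w}\in R_{|w|}$.

Write $\mathcal L_w$ for the iterated Lie derivative along $w$. Cartan's formula, (1), (2) and $f^*\omega(L_j)=0$ give $\mathcal L_wf^*\theta=A_w\,f^*\omega$ for every $L$-block $w$. Since $\theta$ is real, conjugation yields
$$\overline{A_w}\;f^*\bar\omega(X)=(\mathcal L_{\bar w}f^*\theta)(X). \tag{8}$$

Let $|w|\le l$, and expand the right side by the rule $(\mathcal L_Y\xi)(X)=Y(\xi(X))-\xi([Y,X])$. We get $\bar w\big(f^*\theta(X)\big)$, plus terms in which a shorter $\bar L$-block acts on some $f^*\theta(X')\in R_1$. The first term lies in $R_{l+1}$, and the others lie in $R_l$. For $X=L_j$ the first term is zero.

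By (N), we can select $N$ of the scalar equations (8) whose determinant is nonzero at $\lambda$. Express this determinant as an element $\Delta\in R_l$. The expression is valid on jets of CR maps, hence by continuity at $\lambda\in\Sigma$. Put
$$\Omega=\{\Delta\ne0\},\qquad S_s=R_s[1/\Delta]\quad(s\ge l).$$
Solve the selected equations for $f^*\bar\omega(X)$ by Cramer's rule and substitute in (7). Since $f^*\omega(L_j)=0$, we obtain
$$\partial_if\in S_{l+1},\qquad L_jf\in S_l. \tag{9}$$

*Step 3: conclusion.* By (6) and (9), for all $s\ge l$,
$$\partial_iS_s\subset S_{s+1},\qquad L_jS_s\subset S_s .$$
Since $f\in S_l$, it follows that $w\,\partial^\alpha f\in S_{|\alpha|+l}$ for every $L$-block $w$. Every element of $S_s$ is a function of $j^sf$. This proves the lemma for $L$-blocks. The case of $\bar L$-blocks follows by conjugation, because $f$ is real. ∎

## 5. Proof of the theorem

Keep $\lambda$ and $\Omega$ as in §4.

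**(a) If $w$ is a product of $b\ge1$ blocks, then $wf$ is a function of $j^{bl}f$.**

For $b=1$ this is Lemma 2. Suppose that $wf=F(j^{bl}f)$, and let $u$ be a block. By the chain rule, $uwf$ is a polynomial in derivatives of $F$ and in the quantities $u'x$ and $u'\partial^\alpha f$, where $u'$ is a subword of $u$ and $|\alpha|\le bl$. By Lemma 2, all of these are functions of $j^{(b+1)l}f$.

**(b) If $w$ is admissible, then $c(w)$ is a function of $j^rf$.**

If the last block $w_{2d+2}$ is nonempty, then $c(w)=0$ by (5). Otherwise $w$ and all its subwords $w'$ are products of $2d+2$ blocks. By the chain rule, $c(w)$ is a polynomial in the $w'f$ whose coefficients are smooth functions of $f$. Now apply (a).

**(c) If $|\alpha|=r+1$, then $\partial^\alpha f$ is a function of $j^rf$.**

Shrink the chart on $M$ so that Lemma 1 applies with $s=r+1$. By that lemma and (b), $c(\partial^\alpha)$ is a function of $j^rf$.

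In $\partial^\alpha(\varphi\circ f)$, derivatives of $f$ of order $r+1$ occur only in the term $\sum_i(\partial^\alpha f_i)(D_i\varphi)\circ f$. So the entries of $c(\partial^\alpha)$ with $|\beta|=1$ equal $\omega_{f(x)}(\partial^\alpha f)$ plus a function of $j^rf$. Hence $\omega_{f(x)}(\partial^\alpha f)$ is a function of $j^rf$. The vector $\partial^\alpha f$ is real, so (1) gives
$$\partial^\alpha f=2\operatorname{Re}\big(E(f)\,\omega_{f(x)}(\partial^\alpha f)\big),$$
which proves (c).

**(d) Gluing.**

By (c), every point of $\Sigma\cap D^{r,l}$ has a neighbourhood carrying a section of $J^{r+1}\to J^r$ that sends $j^r_xf$ to $j^{r+1}_xf$ for all CR maps $f$. Off $\Sigma$, every local section has this property vacuously. The bundle $J^{r+1}\to J^r$ is affine, and the property is preserved by convex combinations. A partition of unity on $D^{r,l}$ now gives $\Phi$. ∎

The construction is local. So for $C^\infty$ manifolds and maps it suffices that $M$ has finite type at each point, with no uniform bound $\nu$.

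## 6. Finite smoothness

The same proof works for $C^\kappa$ manifolds and $C^k$ maps, with $\Sigma$ defined by $C^k$ CR maps. We only have to count derivatives.

Say that a formula has *loss $q$* if its coefficient functions are at least $C^{\kappa-q}$. This includes the coefficients of $\Delta$ when $\Delta$ occurs. The data $L_j,K_j,A,E$ have loss 1, $\Gamma$ has loss 2, and a word of length $i$ has loss $i$.

1. Lemma 1, with $s=r+1$, evaluates only words of length at most $\nu(r+1)$. Its coefficients come from Cramer's rule, so they have loss $\nu(r+1)$.
2. If $P$ is a word of length $i$ or a partial derivative of order $i$, the chain rule formula for $c(P)$ has loss $i$.
3. On $R_s$, the matrices $C_i$ and the commutators $[L_j,\partial^\alpha]$ used in (6) have loss $s+1$. So applying $\partial_i$, $L_j$ or $\bar L_j$ by (6) turns loss $q\ge s$ into loss $q+1$.
4. It follows that $\Delta$ and the formulas (9) have loss $l+1$. By induction, the formula for $w\,\partial^\alpha f$ in Lemma 2 has loss $l+|\alpha|+|w|$.
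5. In (a) we need only $b\le2d+2$, so Lemma 2 is used only with $l+|\alpha|\le r$. By induction on $b$, the formula for $wf$ has loss $r+|w|$.

Thus (b) and (c) have loss $r+\nu(r+1)<k$. No derivative of $f$ of order above $r+\nu(r+1)$ is taken. The affine bundle in (d) is of class $C^{\kappa-r-1}$. Hence $\Phi$ is of class $C^{\kappa-k}$, and the system holds for $C^k$ maps. ∎

## Appendix. The formulations of nondegeneracy

This appendix only matches our terminology with the several equivalent formulations in [KZ].

**Defining functions.** Formula (2) computes the covariant derivatives of $\theta\circ f$ along $\mathcal V$, for the pullback of the connection $\nabla\omega=\Gamma\otimes\omega$. In a direction $K\in\mathcal V'$ this connection is the Lie derivative $\mathcal L_K$, which is intrinsic. For a CR $r$-jet, $df(L_j)$ lies in $\mathcal V'$ to order $r-1$, and (N) differentiates it at most $l-1$ times. By the Leibniz rule, (N) is therefore independent of the frames and of $\Gamma$. It involves only the $l$-jet of $\mathcal V'$ at $f(p)$.

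For a generic submanifold $M'=\{\rho'=0\}\subset\mathbb C^N$, we may take $\omega=dZ'$, $\Gamma=0$ and $\theta=i\partial\rho'$. Then $A_w=i\,w(\rho'_{Z'}\circ f)$, and (N) is [KZ, (2.1)]. For abstract $M'$, it follows that (N) agrees with the definition in [KZ] through approximate embeddings, both for maps and for jets.

**Brackets.** Condition [KZ, (2.2)] for a CR map $f$ reads as follows. For every $(1,0)$ field $Y$ on $M'$ with $Y(f(p))\ne0$, some bracket
$$[\tilde L_1,\dots[\tilde L_i,Y]\dots],\qquad 0\le i\le l, \tag{10}$$
is not annihilated by $\theta$ at $(p,f(p))$. Each $\tilde L$ is a $(0,1)$ field on $M\times M'$ that equals $(L,df(L))$ on the graph of $f$, for some section $L$ of $\mathcal V$. We check that this implies (N).

For columns $q$ on $M$, put $\nabla_Lq=Lq-(f^*\Gamma)(L)q$. By (1) and (2),
$$\omega([\tilde L,W])=\nabla_L\,\omega(W)\ \text{ on the graph},\qquad
L_j(A_wq)=A_{L_jw}q+A_w\nabla_{L_j}q. \tag{11}$$
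Suppose that (N) fails, so that some $q_0\ne0$ is killed by all $A_w(p)$ with $|w|\le l$. Centre $y$ at $f(p)$, put $\tau_j=y_{N+j}$, and let
$$W=\sum_{|\gamma|\le l}\frac{(-\tau)^\gamma}{\gamma!}(\operatorname{ad}K)^\gamma\sum_{i\le N}q_{0,i}D_i .$$
The sum for $[K_j,W]$ telescopes to $O(|y|^l)$. If $\kappa$ is finite, replace $W$ by its Taylor polynomial of degree $l$, which preserves this estimate. Then $q=\omega(W)\circ f$ satisfies $q(p)=q_0$ and $\nabla_Lq=O(|x-p|^l)$. By (11), $w(\theta(W)\circ f)(p)=A_w(p)q_0=0$ for all $L$-blocks with $|w|\le l$.

Choose fields $U_j$ with $\theta_i(U_j)=\delta_{ij}$, and let $Y$ be the $(1,0)$ part of $W-\sum_j\theta_j(W)U_j$. Then $\omega(Y)\circ f$ and $q$ have the same derivatives along $\mathcal V$ at $p$, up to order $l$. So $Y(f(p))\ne0$, and by (11) all brackets (10) are annihilated by $\theta$. This contradicts the bracket condition.

The condition for embeddings [KZ, (1.6)] is the case $\tilde L=(L|_M,L)$ of (10). This gives [KZ, Theorem 1.8]. The condition for a manifold [KZ, (1.3)] is the case $f=\mathrm{id}$.

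**Diffeomorphisms.** Let $M$ have degeneracy $l$. We may assume that $M'$ has the same dimension and CR dimension, since otherwise there are no CR diffeomorphisms. If $l=0$, then $n=n'=0$ and (N) always holds.

Let $l\ge1$, and let $f$ represent an invertible CR $r$-jet at $p$. Then $\mathcal V$ and the pullback of $\mathcal V'$ agree at $p$ to order $r-1\ge l$. So (N) for $f$ is equivalent to (N) for the identity of $M$, which holds. Thus all invertible $r$-jets lie in $D^{r,l}$, and restricting $\Phi$ to them gives [KZ, Theorem 1.1].
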